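\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{A one-point proof of Levin's non-archimedean Second Main Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Levin's non-archimedean Second Main Theorem in its full generality. Earlier proofs construct an auxiliary arrangement of hyperplanes and run the argument of Ru and An twice. We instead work at one point at a time, with one linear form, and apply the Nullstellensatz once at the end. The same argument proves the extension to subgeneral position due to An, Cherry and Phuong.
\end{abstract}

\maketitle

\section{The theorem and its earlier proofs}

Let $K$ be an algebraically closed field of any characteristic, complete for a non-archimedean absolute value. Points are $K$-points, and a \emph{form} is a homogeneous polynomial in $K[x_0,\dots,x_N]$. For an entire function $g=\sum a_kz^k$, put $|g|_r=\max_k|a_k|r^k$.

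Let $f=(f_0,\dots,f_N)\colon K\to\mathbb P^N$ be an analytic map, where the $f_j$ are entire and have no common zero. If $D$ is a hypersurface defined by a form $Q$, put
\[
T_f(r)=\log\max_j|f_j|_r,\qquad
m_f(r,D)=(\deg Q)\,T_f(r)-\log|Q\circ f|_r .
\]

Hypersurfaces are \emph{in general position} with an $n$-dimensional variety $X\subset\mathbb P^N$ if any $k\le n+1$ of them meet $X$ in dimension at most $n-k$, where $\dim\emptyset=-1$. For a closed subscheme $Z\subset \mathbb P^N$ with reduced subscheme $\Supp Z$, the notation $Z\subset M\Supp Z$ means that the ideal sheaves satisfy $\mathcal I_{\Supp Z}^{\,M}\subset\mathcal I_Z$.

\begin{theorem}[Levin {\cite[Theorem 10]{Levin}}]\label{main}
Let $X\subset\mathbb P^N$ be a projective variety over $K$ of dimension $n\ge1$. Let $D_1,\dots,D_q$ be hypersurfaces of degrees $d_1,\dots,d_q$ in general position with $X$. Let $M$ be a positive integer such that $Z\subset M\Supp Z$ whenever $Z$ is the scheme-theoretic intersection of $X$ with $n$ of the $D_i$. Let $f\colon K\to X$ be a nonconstant analytic map whose image is contained in none of the $D_i$. Then for all $r\ge1$,
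\[
\sum_{i=1}^q\frac{m_f(r,D_i)}{d_i}\le\Big(n-1+\max_i\frac M{d_i}\Big)T_f(r)+O(1).
\]
\end{theorem}

For transverse intersections one can take $M=1$. For hypersurfaces of degree $d$ this gives Levin's sharp bound $n-1+1/d$ for the sum of the defects.

\subsection*{Previous work}
The inequality with coefficient $n$ is due to Ru \cite{Ru} for $X=\mathbb P^n$ and to An \cite{An} in general. Their argument orders the proximity functions at each radius and uses the Nullstellensatz to bound all but $n$ of them. Quang \cite{Quang} extended that inequality to subgeneral position, and An, Cherry and Phuong \cite{ACP} did the same for Theorem~\ref{main}. Huynh \cite{Huynh} treated $n$ transverse hypersurfaces in $\mathbb P^n$, not all hyperplanes, under a further nondegeneracy condition on $f$.

I know of two proofs of Theorem~\ref{main}. Levin's proof has the following steps.
\begin{enumerate}
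\item[(a)] Use An's theorem to reduce to the case $\max_i M/d_i<1$.
\item[(b)] Run the Ru--An argument to discard all but $n$ hypersurfaces, say $D_1,\dots,D_n$.
\item[(c)] List the points $P_1,\dots,P_t$ of $X\cap D_1\cap\dots\cap D_n$. Choose hyperplanes $H_k\ni P_k$, none containing the image of $f$, such that $D_1,\dots,D_{n-1},H_1,\dots,H_t$ are in general position with $X$.
\item[(d)] Bound $m_f(r,D_n)$ by $M\sum_k m_f(r,H_k)+O(1)$, using a polynomial identity for the product of the equations of the $H_k$.
\item[(e)] Run the Ru--An argument again, on the auxiliary arrangement, and compare weights using (a).
\end{enumerate}
The proof in \cite{ACP} streamlines the final comparison. It retains the auxiliary arrangement and both runs of the Ru--An argument.

\subsection*{What is new}
The proof below removes steps (a), (b), (c) and (e), and needs (d) only for one linear form at one point. It uses no earlier Second Main Theorem and no genericity argument.

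The key observation is that it suffices to prove the inequality, for each point $P\in X$, \emph{up to the proximity function of some hypersurface that misses $P$}. The degree of that hypersurface does not matter. This error term absorbs the $D_i$ that miss $P$, which replaces (b). It also absorbs all intersection points other than $P$, which replaces (c) and (e).

The idea of comparing the $D_i$ with the $M$th power of a linear form is Levin's. Estimate \eqref{ideal} below is the elementary one used in \cite{Ru,An,Levin}. Patching local bounds by the Nullstellensatz is a classical device in the theory of Weil functions; see \cite[Chapter 10]{Lang}. Here it is applied to the whole inequality at once.

\section{The proof}

We use two standard facts. One is Hilbert's Nullstellensatz. The other is Gauss's lemma: for each $r>0$, the norm $|\cdot|_r$ is multiplicative and ultrametric on entire functions (see, for example, \cite{Cherry}).

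\subsection*{Notation}
Let $I(X)$ be the homogeneous ideal of $X$, let $Q_i$ be a form defining $D_i$, and write $T=T_f$. For any form $G$, consider the function of $r$
\[
m(G)=(\deg G)\,T-\log|G\circ f|_r ,
\]
which is $+\infty$ if $G\circ f=0$. Write $A\lesssim B$ if there is a real constant $C$ such that $A(r)\le B(r)+C$ for all $r\ge1$.

We have $m(GH)=m(G)+m(H)$. For forms $G,G_1,\dots,G_k$ we also have
\begin{align}
&0\lesssim T\quad\text{and}\quad 0\lesssim m(G),\label{lower}\\
&m(G)\lesssim(\deg G)\,T &&\text{if }G\circ f\ne0,\label{upper}\\
&\min_i m(G_i)\lesssim m(G) &&\text{if }G\in I(X)+(G_1,\dots,G_k).\label{ideal}
\end{align}
Indeed, \eqref{lower} holds because $T(r)\ge T(1)$ and $|G\circ f|_r\le C\max_j|f_j|_r^{\deg G}$. Next, \eqref{upper} holds because $|G\circ f|_r\ge|G\circ f|_1>0$. For \eqref{ideal}, write $G=\sum A_iG_i$ on $X$, with all terms homogeneous of degree $\deg G$. The ultrametric inequality gives $m(G)\ge\min_i\big(m(A_i)+m(G_i)\big)$, and \eqref{lower} applies to the $A_i$.

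\begin{proof}[Proof of Theorem~\ref{main}]
Put $\mu=\max_i M/d_i$ and
\[
\Delta=\sum_{i=1}^q\frac{m(Q_i)}{d_i}-(n-1+\mu)\,T .
\]
We must show that $\Delta\lesssim0$. For $q<n$ this follows from \eqref{lower} and \eqref{upper}, so let $q\ge n$.

\smallskip
\emph{Step 1: for each $P\in X$ there is a form $U_P$ with $U_P(P)\ne0$ and $\Delta\lesssim m(U_P)$.}

At most $n$ of the $D_i$ contain $P$, so we may number them so that $Q_i(P)\ne0$ for $i>n$. Since $f$ takes a value other than $P$, there is a linear form $L$ with $L(P)=0$ and $L\circ f\neq0$.

The scheme $Z=X\cap D_1\cap\dots\cap D_n$ is finite, so $L$ vanishes on $\Supp Z$ in a Zariski neighbourhood of $P$. (This is trivially true if $P\notin Z$.) By hypothesis, $L^M$ therefore lies in the ideal of $Z$ locally at $P$. Clearing denominators gives a form $W$ with
\[
W(P)\ne0,\qquad WL^M\in I(X)+(Q_1,\dots,Q_n).
\]
By \eqref{ideal} and \eqref{upper},
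\begin{equation}\label{key}
\min_{i\le n}m(Q_i)\lesssim M\,m(L)+m(W)\lesssim MT+m(W).
\end{equation}
At each $r$, use \eqref{key} for an index attaining the minimum, and \eqref{upper} for the other $n-1$ indices $i\le n$. In view of \eqref{lower} and $d_i\ge1$, this gives
\[
\sum_{i=1}^q\frac{m(Q_i)}{d_i}\lesssim\big(\mu T+m(W)\big)+(n-1)T+\sum_{i>n}m(Q_i).
\]
Thus $U_P=WQ_{n+1}\cdots Q_q$ has the required properties.

\smallskip
\emph{Step 2: $\Delta\lesssim0$.}

The forms $U_P$ have no common zero on $X$. By the Nullstellensatz, there are an integer $s\ge1$ and finitely many points $P_1,\dots,P_k$ such that $x_0^s,\dots,x_N^s$ all lie in $I(X)+(U_{P_1},\dots,U_{P_k})$. Step 1 at these points and \eqref{ideal} give
\[
\Delta\lesssim\min_{1\le l\le k}m(U_{P_l})\lesssim\min_{0\le j\le N}m(x_j^s)=0,
\]
where the last equality is the definition of $T$.
\end{proof}

\section{Subgeneral position}

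This section is not needed for Theorem~\ref{main}. It shows that the same argument also replaces the proof of the more general theorem in \cite{ACP}, and that the numerical data may vary from point to point.

For $P\in X$, let $I_P=\{i:P\in D_i\}$, and let $\mathfrak m_P$ be the maximal ideal of $\mathcal O_{X,P}$.

\begin{theorem}\label{local}
Let $X\subset\mathbb P^N$ be a projective variety, and let $D_1,\dots,D_q$ be any hypersurfaces, of degrees $d_1,\dots,d_q$. Let $f\colon K\to X$ be a nonconstant analytic map whose image is contained in none of the $D_i$, and let $c$ be a real number. Suppose that for each $P\in X$ there are integers $t\ge0$ and $M\ge1$, which may depend on $P$, such that:
\begin{enumerate}
\item[(i)] for every $S\subset I_P$ with $|S|=t+1$, the local equations of the $D_i$ with $i\in S$ generate an ideal of $\mathcal O_{X,P}$ containing $\mathfrak m_P^M$;
\item[(ii)] for every $S\subset I_P$ with $|S|\le t$,
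\[
|S|+\sum_{i\in I_P\setminus S}\min\{1,M/d_i\}\le c .
\]
\end{enumerate}
Then $\sum_{i=1}^q m_f(r,D_i)/d_i\le c\,T_f(r)+O(1)$ for all $r\ge1$.
\end{theorem}

\begin{proof}
Put $\Delta=\sum_i m(Q_i)/d_i-cT$. Fix $P\in X$ and choose $L$ as in Step~1. Taking a common denominator, we find a form $W$ with $W(P)\ne0$ and $WL^M\in I(X)+(Q_i:i\in S)$ for all the sets $S$ in (i). As in \eqref{key}, there is a constant $C$ such that
\[
\min_{i\in S}m(Q_i)\le MT+m(W)+C
\]
for all these $S$ and all $r\ge1$.

So at each $r$, at most $t$ indices $i\in I_P$ satisfy $m(Q_i)>MT+m(W)+C$. For these indices, \eqref{upper} gives $m(Q_i)/d_i\le T+O(1)$. For the other $i\in I_P$, using \eqref{lower}, and also \eqref{upper} when $M\ge d_i$, we have
\[
m(Q_i)/d_i\le\min\{1,M/d_i\}\,T+m(W)+O(1).
\]
The constants do not depend on $r$. Summing, and using (ii) and \eqref{lower}, we obtain
\[
\Delta\lesssim m(U_P),\qquad\text{where } U_P=W^q\prod_{i\notin I_P}Q_i .
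\]
Since $U_P(P)\ne0$, Step~2 applies word for word.
\end{proof}

To recover the theorem of An, Cherry and Phuong, let $t_0$ be the least nonnegative integer such that any $t_0+1$ of the $D_i$ meet $X$ in a finite set. Let $t_{-1}=\max_P|I_P|$. Let $M$ be such that $Z\subset M\Supp Z$ for every intersection $Z$ of $X$ with $t_0+1$ of the $D_i$. Their theorem is the inequality of Theorem~\ref{local} with
\[
c=t_0+\max_{\substack{J\subset\{1,\dots,q\}\\ |J|=t_{-1}-t_0}}\ \sum_{i\in J}\min\{1,M/d_i\}.
\]
Take $t=t_0$ and this $M$ at every point. Condition (i) holds because the schemes $Z$ are finite. The left side of (ii) does not decrease when $S$ is enlarged, so it suffices to check (ii) when $S=I_P$ or $|S|=t_0$. In both cases $|S|\le t_0$ and $|I_P\setminus S|\le t_{-1}-t_0$, so (ii) holds.

\end{document}
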